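\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}

\theoremstyle{definition}
\newtheorem{art}[theo]{}
\newtheorem{defi}[theo]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Oo}{\mathcal{O}^\circ}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}


\begin{document}

\title[Bounded functions on tubes]{Bounded functions on tubes of non-archimedean analytic spaces: a proof by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

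\begin{abstract}
Let $X$ be a reduced semi-affinoid space over a complete discretely valued field.
Florent Martin proved that the analytic functions bounded by a real number $r$ on a tube of $X$ form an adic completion of the module of functions bounded by $r$ on $X$.
His proof rests on a theorem of A.~J.~de Jong about normal special formal schemes and on the theory of excellent rings.
We give a short direct proof, based on the finiteness of the integral closure of a Rees algebra and on a division argument.
The theorem of de Jong and its extension by Kappen and Martin are not used; they are obtained as special cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field which is complete for a non-trivial discrete valuation, with valuation ring $R$ and uniformizer $\pi$.
Analytic spaces are taken in the sense of Berkovich \cite{Berko90}.
By Cauchy's inequalities, an analytic function on the open unit disc is bounded by $1$ exactly when its Taylor coefficients lie in $R$.
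These functions therefore form the ring $R\llbracket S\rrbracket$, the $S$-adic completion of the corresponding ring $R\langle S\rangle$ for the closed disc.
The purpose of this article is to show that a substitute for Cauchy's inequalities holds on every tube of a reduced semi-affinoid space, and that it leads to the same conclusion.

\subsection*{A result of Florent Martin}
A \emph{special $R$-algebra} is a quotient of some $R\langle T_1,\ldots,T_p\rangle\llbracket S_1,\ldots,S_q\rrbracket$, with the $(\pi,S_1,\ldots,S_q)$-adic topology.
Such an algebra $A$ has a generic fibre $X=\Spf(A)_\eta$, constructed by Berthelot (see \cite[7.1]{deJong} and \cite[\S1]{Berko96}), which depends only on $\A=A[1/\pi]$.
Both $\A$ and $X$ are called \emph{semi-affinoid} \cite{Kappen,Martin}.
For a real number $r>0$, let $\O_X^{\leq r}$ be the sheaf of analytic functions of absolute value at most $r$ at every point, and let $\Oo_X=\O_X^{\leq 1}$.
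The \emph{tube} of an ideal $I\subset\Gamma(X,\Oo_X)$ is
\[ U=\{x\in X \mid |f(x)|<1 \text{ for all } f\in I\}. \]

When $X$ is a distinguished equidimensional affinoid space and $U$ lies over a closed point of its reduction, Bosch \cite[Theorem 5.8]{Bosch} identified $\Gamma(U,\Oo_X)$ with a completion of $\Gamma(X,\Oo_X)$; he did not need the valuation to be discrete.
In the discrete case, Martin \cite[Theorem 3.1 and Proposition 5.13]{Martin} extended this to every reduced $\A$, every ideal $I$ and every bound $r$.

\subsection*{The earlier proof}
The starting point of \cite{Martin} is de Jong's theorem \cite[7.4.1]{deJong} that $A\simeq\Gamma(X,\Oo_X)$ when $A$ is $R$-flat and normal.
Three steps follow.
First, the appendix of \cite{Martin}, written with Kappen, extends this to the reduced case by a faithful flatness argument.
Next, Valabrega's theorems on the excellence of special algebras \cite{Val75,Val76} and a base change theorem for integral closure \cite[6.14.4]{EGA} show that the extended statement applies to the completion of $\Gamma(X,\Oo_X)$. This settles the case $r=1$.
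Lastly, a study of the graded reduction gives the other values of $r$.

Louren\c{c}o \cite{Lourenco} has since given another proof of de Jong's theorem.
He deduces it from a Riemann extension theorem for pseudorigid spaces, which he proves from the rigid analytic extension theorem and a new Noether normalization lemma.

\subsection*{Main result}
We give a new proof of Martin's theorem in its full generality.
We write $M^{\wedge I}=\varprojlim_l M/I^lM$.

\bigskip
\noindent
{\bf Theorem \ref{theo:main}.}
\emph{Let $X$ be the $k$-analytic space of a reduced semi-affinoid $k$-algebra, let $I$ be an ideal of $\Gamma(X,\Oo_X)$ and let $U$ be its tube.
For every real number $r>0$, restriction induces an isomorphism
\[ \Gamma(X,\O_X^{\leq r})^{\wedge I}\simeq\Gamma(U,\O_X^{\leq r}). \]
For $r=1$ this is an isomorphism of rings $\Gamma(X,\Oo_X)^{\wedge I}\simeq\Gamma(U,\Oo_X)$.}

\bigskip
The tube is an increasing union of affinoid domains $U_n$, and on each of them analytic functions can be approximated by elements of $\A$.
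If an element of $\A$ is bounded by $r$ on $U_n$, we show that its polar part with respect to $\pi$ can be removed term by term, and that the removed terms are small on $U_m$ when $n$ is large compared with $m$.
One finite list of elements of $\A$ serves for all the divisions involved, so the estimate is uniform in $n$ (Proposition \ref{prop:cauchy}).
This simplifies the earlier proof in the following respects.
\begin{itemize}
\item[-] No comparison between formal and analytic functions, and no extension theorem, is assumed. Beyond the construction of the generic fibre, the only analytic input is the formula for the spectral radius.
\item[-] The only algebraic input beyond the elementary theory of Noetherian rings is the finiteness of integral closure (Fact \ref{fact:finite}), which \cite{Martin} also needs. Excellence and regular morphisms play no role, and we never have to know that a completion is reduced or integrally closed.
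\item[-] A single argument treats $X$ and its tubes, normal or not, and all values of $r$.
\end{itemize}

Several ingredients come from earlier work.
The filtration of Lemma \ref{lemma:filtration} is given by the Rees valuations of the ideal $(\pi)$, see \cite[Chapter 10]{HS}.
Its graded ring is the total reduction which Martin, following Temkin \cite{Temkin}, introduced in \cite[\S5]{Martin} and showed to be reduced and finitely generated.
Lemma \ref{lemma:AR} is a variant of de Jong's use of the Artin--Rees lemma in \cite[7.1.13]{deJong}.
The uniform comparison of the powers of an ideal with their integral closures goes back to Rees \cite{Rees}.
Lifting finitely many equations which hold modulo $\pi$ is also the idea behind the normalization lemma of \cite{Lourenco}, and division by lifts of initial forms is the usual technique of standard bases.
What we add is the estimate of Proposition \ref{prop:cauchy} and the deduction of the theorem from it.

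\subsection*{Organisation of the paper}
Section \ref{section:setup} fixes a filtration of $\A$ and an exhaustion of the tube.
Section \ref{section:cauchy} contains the estimate, and section \ref{section:main} the proof of Theorem \ref{theo:main}.
In sections \ref{section:connected} and \ref{section:graded} we recover the consequences drawn in \cite{Martin} for connectedness and for graded reductions.

\section{Semi-affinoid spaces and their tubes}
\label{section:setup}

We shall use the following classical finiteness property twice.

\begin{fact}
\label{fact:finite}
Let $C$ be an algebra of finite type over a special $R$-algebra, and let $D$ be a reduced $C$-algebra of finite type.
Then the integral closure of $C$ in $D$ is a finite $C$-module.
\end{fact}

Indeed, the conclusion holds whenever $C$ is a Nagata ring \cite[Tag 03GH]{Stacks}.
An algebra of finite type over a Nagata ring, for instance over a field, is Nagata \cite[Tag 0334]{Stacks}.
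A Noetherian ring which is complete for an ideal with Nagata quotient is Nagata \cite{Marot}, and this applies to special $R$-algebras.

\begin{art}
\label{art:model}
Until the end of section \ref{section:main}, $\A$ is a reduced semi-affinoid $k$-algebra and $X$ is its $k$-analytic space.
Choose a special $R$-algebra $A_0\subset\A$ with $A_0[1/\pi]=\A$, and let $A$ be its integral closure in $\A$.
By Fact \ref{fact:finite}, $A$ is finite over $A_0$, hence special, and $X=\Spf(A)_\eta$.
Let $J_0$ be the biggest ideal of definition of $A$; it contains $\pi$.
At every point of $X$, the elements of $A$ have absolute value $\leq 1$ and those of $J_0$ have absolute value $<1$.
\end{art}

The next lemma refines the $\pi$-adic filtration. If $A/\pi A$ is reduced, one can take $e=1$ and $F^i=\pi^iA$.

\begin{lemma}
\label{lemma:filtration}
There are an integer $e\geq1$ and a decreasing filtration $(F^i)_{i\in\Z}$ of $\A$ by finite $A$-modules such that
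\[ F^0=A,\qquad F^{i+e}=\pi F^i,\qquad F^iF^j\subset F^{i+j}, \]
and such that $G=\bigoplus_{i\in\Z}F^i/F^{i+1}$ is a reduced $A$-algebra of finite type.
\end{lemma}

\begin{proof}
Let $\p$ be one of the finitely many associated primes of the $A$-module $A/\pi A$.
Then $\p=\{a\in A\mid az\in A\}$ for some $z\in\pi^{-1}A$, and the image of $z$ in $A_\p[1/\pi]$ is not in $A_\p$.
If $z\p A_\p\subset\p A_\p$, then $z$ is integral over $A_\p$ by the determinant trick, because $\pi\in\p$.
This is impossible, as $A_\p$ is integrally closed in $A_\p[1/\pi]$.
Hence $zy=1$ for some $y\in\p A_\p$, and $y$ generates $\p A_\p$ since $a=(az)y$.
As $y$ is not nilpotent, $A_\p$ is a discrete valuation ring.

Let $e$ be a common multiple of the orders of $\pi$ in these rings, and let $v_\p\colon\A\to\Z\cup\{\infty\}$ be the valuation given by $A_\p$, scaled so that $v_\p(\pi)=e$.
Put $v=\min_\p v_\p$ and $F^i=\{a\in\A\mid v(a)\geq i\}$.
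An element of $\A\setminus A$ has the form $b/\pi^l$ with $l\geq1$ and $b\in A\setminus\pi A$.
The class of $b$ in $A/\pi A$ remains nonzero after localizing at some associated prime $\p$, so $v_\p(b)<e$ and $v(b/\pi^l)<0$.
Thus $F^0=A$, and the other two relations are clear.

Each $F^i$ is finite, being contained in $\pi^{\lfloor i/e\rfloor}A$.
The algebra $G$ is generated by the classes of $\pi^{\pm1}$ and of generators of $F^0,\ldots,F^{e-1}$.
Since $v(a^m)=mv(a)$, it has no nonzero homogeneous nilpotent element, so it is reduced.
\end{proof}

Set $\rho=|\pi|^{1/e}$.
If $a\in F^i$, then $a^e\in\pi^iA$, so $|a|\leq\rho^i$ on $X$.

\begin{art}
\label{art:tube}
Fix an ideal $J$ of $A$ containing $J_0$, with the convention that $J^d=A$ for $d\leq0$.
Let $U$ be the set of $x\in X$ such that $|g(x)|<1$ for all $g\in J$.
For $n\geq1$ put
\[ U_n=\{x\in X\mid |g(x)|\leq\rho^{1/n}\text{ for all }g\in J\},\qquad B_n=A[J^{ne}/\pi]\subset\A. \]
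Then $U_n$ is an affinoid domain with algebra $\O(U_n)=B_n^{\wedge(\pi)}[1/\pi]$.
For $J=J_0$ this is the construction of the generic fibre \cite[7.1.1]{deJong}; in that case write $X_n$ and $C_n$ for $U_n$ and $B_n$.
In general, if $h_1,\ldots,h_p$ generate $J^{ne}$, then $U_n$ is the Weierstrass domain of $X_n$ defined by $|h_\nu|\leq|\pi|$.
Its algebra is obtained from $C_n[T_1,\ldots,T_p]/(\pi T_\nu-h_\nu)_\nu$ by completing $\pi$-adically and inverting $\pi$.
This Noetherian ring maps onto $B_n$ with kernel killed by a power of $\pi$, whence the assertion.

In other words, $\O(U_n)$ is the separated completion of $\A$ for the seminorm
\[ \|a\|_n=\inf\{|\pi|^l\mid l\in\Z,\ a\in\pi^lB_n\}. \]
The restriction maps $\O(U_{n+1})\to\O(U_n)$ are contractive, because $B_{n+1}\subset B_n$.
The interiors of the $U_n$ cover $U$, so $\Gamma(U,\O_X)=\varprojlim_n\O(U_n)$.
We give this ring the projective limit topology, for which it is separated and complete.
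For all $i,d\in\Z$ we have $J^dF^i\subset\pi^{\lfloor d/(ne)\rfloor+\lfloor i/e\rfloor}B_n$, and therefore
\begin{equation}
\label{eq:norm}
\|a\|_n\leq\rho^{\,i+d/n-2e}\qquad\text{for }a\in J^dF^i.
\end{equation}
\end{art}

\begin{art}
\label{art:w}
It is convenient to write suprema additively.
For $f\in\O(U_n)$, define $w_n(f)\in\mathbb{R}\cup\{\infty\}$ by
\begin{equation}
\label{eq:spectral}
\rho^{\,w_n(f)/n}=\sup_{x\in U_n}|f(x)|=\lim_{q\to\infty}\|f^q\|_n^{1/q},
\end{equation}
a supremum over the empty set being $0$.
The second equality is the formula for the spectral radius \cite[Theorem 1.3.1]{Berko90}.
We have
\begin{gather*}
w_n(f+g)\geq\min(w_n(f),w_n(g)),\qquad w_n(fg)\geq w_n(f)+w_n(g),\\
w_n(f^m)=m\,w_n(f),\qquad w_n(\pi f)=ne+w_n(f),
\end{gather*}
and, by the definition of $U_n$,
\begin{equation}
\label{eq:w}
w_n(a)\geq ni+d\qquad\text{for }a\in J^dF^i.
\end{equation}
\end{art}

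\section{Cauchy inequalities on tubes}
\label{section:cauchy}

Our goal is a converse to \eqref{eq:w}.
We first show that a lower bound for $w_n(a)$ implies an algebraic condition on the class of $a$ in $G$, and that this condition does not involve $n$.

\begin{lemma}
\label{lemma:AR}
There is an integer $n_1\geq1$ such that $A\cap\pi^NB_n\subset\pi A+J^{neN}$ for all $n\geq n_1$ and $N\geq0$.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma there is $n_1\geq1$ such that $J^d\cap\pi A\subset\pi J^{d-n_1}$ for all $d\geq n_1$.
Let $n\geq n_1$ and $z\in A\cap\pi^NB_n$.
Write $z=\sum_{l=0}^L\pi^{N-l}y_l$ with $y_l\in J^{nel}$ and $L$ minimal.
If $L>N$, multiplication by $\pi^{L-N}$ shows that $y_L\in\pi A$.
Then $y_L\in\pi J^{ne(L-1)}$, and the last term can be merged with the previous one, against the minimality of $L$.
So $L\leq N$, which gives the result.
\end{proof}

\begin{defi}
Let $i\in\Z$, let $a\in F^i$ and let $d\geq0$ be an integer.
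The triple $(a,i,d)$ is \emph{admissible} if, for some $m\geq1$,
\begin{equation}
\label{eq:admissible}
a^m\in J^{md+1}F^{mi}+F^{mi+1}.
\end{equation}
\end{defi}

\begin{lemma}
\label{lemma:admissible}
Let $a\in F^i$ and let $d\geq0$ be an integer.
\begin{enumerate}[(i)]
\item If $w_n(a)>ni+d$ for one $n\geq n_1$, then $(a,i,d)$ is admissible.
\item If $(a,i,d)$ is admissible, then $w_n(a)>ni+d$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $z=a^e/\pi^i$ lies in $A$ and satisfies $w_n(z)>ed$, so $w_n(z^n/\pi^d)>0$.
By \eqref{eq:spectral}, $(z^n/\pi^d)^q\in\pi B_n$ for some $q\geq1$.
Lemma \ref{lemma:AR} then gives
\[ z^{nq}\in A\cap\pi^{dq+1}B_n\subset\pi A+J^{ne(dq+1)}. \]
Put $m=neq$. Multiplying by $\pi^{inq}\in F^{mi}$, we get \eqref{eq:admissible}.

(ii) By \eqref{eq:admissible} and \eqref{eq:w}, $m\,w_n(a)\geq mni+\min(md+1,n)$.
So any $n>md$ will do.
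\end{proof}

For the open unit disc, with $A=R\llbracket S\rrbracket$ and $J=(\pi,S)$, the next statement holds with $c=0$ by Cauchy's inequalities.
The point is that $c$ and $n_0$ can always be chosen independently of $a$, $j$, $n$ and $N$.

\begin{prop}
\label{prop:cauchy}
There are integers $c\geq0$ and $n_0\geq1$ with the following property.
If $n\geq n_0$, if $j,N\in\Z$, and if $a\in F^j$ satisfies $w_n(a)>N$, then
\[ a\in\sum_{i\geq j}J^{N-ni-c}F^i. \]
\end{prop}

\begin{proof}
\emph{Step 1: choice of the divisors.}
Consider the Rees algebra
\[ \Rees=\bigoplus_{d\geq0}(J^dG)\,t^d\subset G[t]. \]
Both rings are of finite type over $A$, and $G[t]$ is reduced.
They are bigraded: the part of $\Rees$ of bidegree $(i,d)$ is $t^d$ times the image of $J^dF^i$ in $F^i/F^{i+1}$.
To an admissible triple $(a,i,d)$ we attach the element $\widetilde a\,t^d\in G[t]$, where $\widetilde a$ is the class of $a$ in $F^i/F^{i+1}$.
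By \eqref{eq:admissible} a power of this element lies in $\Rees$, so it is integral over $\Rees$.
By Fact \ref{fact:finite}, and since $\Rees$ is Noetherian, the $\Rees$-module spanned by all these elements is spanned by finitely many of them.
Let $(g_\lambda,i_\lambda,d_\lambda)$ be the corresponding triples.
Choose $c\geq0$ with $c\geq d_\lambda$ for all $\lambda$.
By Lemma \ref{lemma:admissible} (ii) we can choose $n_0\geq n_1$ such that
\begin{equation}
\label{eq:generators}
w_n(g_\lambda)>ni_\lambda+d_\lambda\qquad\text{for all $\lambda$ and all }n\geq n_0.
\end{equation}

\emph{Step 2: division.}
We fix $n\geq n_0$ and $N$, and argue by descending induction on $j$.
Put $d=N-nj$.
If $d\leq0$, then $J^{d-c}F^j=F^j$ and there is nothing to prove.
Otherwise $(a,j,d)$ is admissible by Lemma \ref{lemma:admissible} (i), so $\widetilde a\,t^d$ is an $\Rees$-linear combination of the $\widetilde g_\lambda t^{d_\lambda}$.
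Taking components of bidegree $(j,d)$ and lifting the coefficients, we find
\[ b=\sum_{\lambda\,:\,d_\lambda\leq d}u_\lambda g_\lambda,\qquad u_\lambda\in J^{d-d_\lambda}F^{j-i_\lambda}, \]
such that $a-b\in F^{j+1}$.
Clearly $b\in J^{d-c}F^j$.
By \eqref{eq:w} and \eqref{eq:generators},
\[ w_n(u_\lambda g_\lambda)>n(j-i_\lambda)+(d-d_\lambda)+ni_\lambda+d_\lambda=N. \]
Hence $w_n(a-b)>N$, and the induction hypothesis applies to $a-b$.
\end{proof}

\section{Bounded functions on tubes}
\label{section:main}

\begin{prop}
\label{prop:completion}
Let $J$ and $U$ be as in \ref{art:tube}.
Let $r=\rho^s$ with $s\in\mathbb{R}$, and let $j=\lceil s\rceil$.
The restriction map $F^j\to\Gamma(U,\O_X^{\leq r})$ extends by continuity to an isomorphism
\[ (F^j)^{\wedge J}\simeq\Gamma(U,\O_X^{\leq r}). \]
\end{prop}

\begin{proof}
The module $H=\Gamma(U,\O_X^{\leq r})$ is closed in $\Gamma(U,\O_X)$, hence separated and complete.
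So it suffices to show that $H$ induces the $J$-adic topology on $F^j$, and that the image of $F^j$ is dense in $H$.

\emph{Step 1: the topology.}
By \eqref{eq:norm}, the map $F^j\to H$ is continuous for the $J$-adic topology.
Conversely, let $l\geq0$, and put $n=n_0$ and $N=n(j+le)+c+l$.
Then $J^{N-ni-c}F^i\subset J^lF^j$ for every $i\geq j$.
Indeed, for $i\leq j+le$ the exponent of $J$ is at least $l$, and for $i\geq j+le$ we have $F^i\subset\pi^lF^j$.
By Proposition \ref{prop:cauchy}, $J^lF^j$ therefore contains the inverse image of $\{f\in H\mid w_n(f)>N\}$, which is a neighbourhood of $0$.

\emph{Step 2: density.}
Let $f\in H$.
For each $n\geq n_0$ choose $a_n\in\A$ with $\|f-a_n\|_n\leq\min(r,1/n)$.
Then $a_n\to f$ in $\Gamma(U,\O_X)$, and $w_n(a_n)\geq ns$.
Let $N_n$ be the integer with $ns-1\leq N_n<ns$.
As $a_n$ lies in some step of the filtration, Proposition \ref{prop:cauchy} applies to it with $N=N_n$.
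Grouping the terms of index $i\geq j$, we can write
\[ a_n=a_n'+b_n,\qquad a_n'\in F^j,\qquad b_n\in\sum_{i<j}J^{N_n-ni-c}F^i. \]
Fix $m\geq1$ and put $\delta=s-(j-1)>0$.
For $n\geq m$ and $i<j$ we have $s-i\geq\delta$, so
\[ i+\frac{N_n-ni-c}{m}\geq s+\frac{(n-m)(s-i)-c-1}{m}\geq s+\frac{(n-m)\delta-c-1}{m}. \]
The last expression does not depend on $i$ and tends to infinity with $n$.
By \eqref{eq:norm}, $\|b_n\|_m\to0$.
This holds for every $m$, so $a_n'\to f$.
\end{proof}

\begin{theo}
\label{theo:main}
Let $X$ be the $k$-analytic space of a reduced semi-affinoid $k$-algebra, let $I$ be an ideal of $\Gamma(X,\Oo_X)$ and let $U$ be its tube.
For every real number $r>0$, restriction induces an isomorphism
\[ \Gamma(X,\O_X^{\leq r})^{\wedge I}\simeq\Gamma(U,\O_X^{\leq r}). \]
For $r=1$ this is an isomorphism of rings $\Gamma(X,\Oo_X)^{\wedge I}\simeq\Gamma(U,\Oo_X)$.
\end{theo}

\begin{proof}
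Write $r=\rho^s$ and $j=\lceil s\rceil$.
We apply Proposition \ref{prop:completion} twice.
For $J=J_0$ the tube is $X$, and finite $A$-modules are $J_0$-adically complete. Hence
\begin{equation}
\label{eq:global}
\Gamma(X,\O_X^{\leq r})=F^j,\qquad\text{and in particular}\qquad\Gamma(X,\Oo_X)=A.
\end{equation}
Thus $I$ is an ideal of $A$, and we can take $J=I+J_0$, whose tube is $U$.
As the finite modules $F^j/I^lF^j$ are $J_0$-adically complete, we get
\[ (F^j)^{\wedge I}=\varprojlim_{l,q}F^j/(I^l+J_0^q)F^j=(F^j)^{\wedge J}\simeq\Gamma(U,\O_X^{\leq r}). \]
For $r=1$ this map is multiplicative, by continuity.
\end{proof}

Along the way we have proved the two results of Kappen and Martin on which the earlier proof was based \cite[Theorems A.8 and 2.1]{Martin}.
The second contains de Jong's theorem.

\begin{cor}
\label{cor:deJong}
\leavevmode
\begin{enumerate}[(i)]
\item A reduced semi-affinoid $k$-algebra is the ring of bounded analytic functions on its $k$-analytic space.
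\item If $A$ is an $R$-flat special $R$-algebra which is integrally closed in $A[1/\pi]$, and if $X=\Spf(A)_\eta$, then $A\simeq\Gamma(X,\Oo_X)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take the union over $r$ in \eqref{eq:global}.
In (ii), if $a\in A[1/\pi]$ is nilpotent, then all the $a/\pi^l$ are integral over $A$, so $a\in\bigcap_l\pi^lA=0$.
Hence $A[1/\pi]$ is reduced, and \eqref{eq:global} applies with $A_0=A$.
\end{proof}

\section{Connectedness of tubes}
\label{section:connected}

Let $\A$ be any semi-affinoid $k$-algebra and let $X$ be its $k$-analytic space.
Let $\A^\circ$ (resp.\ $\check\A$) consist of the elements of $\A$ of absolute value $\leq1$ (resp.\ $<1$) at every point.
The canonical reduction of $X$ is $\widetilde X=\Spec(\A^\circ/\check\A)$, and the map $\red\colon X\to\widetilde X$ sends $x$ to the ideal of classes of those $f$ with $|f(x)|<1$.
We recover \cite[Corollary 4.14]{Martin}.

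\begin{cor}
A Zariski closed subset $Z$ of $\widetilde X$ is connected if and only if $\red^{-1}(Z)$ is connected.
\end{cor}

\begin{proof}
Dividing $\A$ by its nilradical changes neither $\widetilde X$ nor the topological space $X$, so we may assume that $\A$ is reduced.
Then $\A^\circ=A$ by \eqref{eq:global}.
If $f\in\check\A$, the tube of $(f)$ is $X$, so $A$ is $f$-adically complete by Theorem \ref{theo:main}, and $f$ lies in every maximal ideal of $A$.
Since $A/J_0$ is reduced and of finite type over a field, $f\in J_0$.
Hence $\check\A=J_0$, the set $Z$ is defined by an ideal $J\supset J_0$, and $\red^{-1}(Z)$ is the tube $U$ of $J$.
The idempotents of $\Gamma(U,\O_X)$ lie in $\Gamma(U,\Oo_X)=A^{\wedge J}$, so they correspond bijectively to those of $A/J$.
\end{proof}

\section{The graded reduction of a tube}
\label{section:graded}

In the situation of Theorem \ref{theo:main}, let $\A$ and $\B$ be the rings of bounded analytic functions on $X$ and on $U$, each with its supremum norm.
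By the theorem, $\B=A^{\wedge I}[1/\pi]$.
For $r>0$, let $\A^\circ_r$ (resp.\ $\A_r^{\circ\circ}$) consist of the elements of $\A$ of norm $\leq r$ (resp.\ $<r$), and likewise for $\B$.
The remaining assertions of \cite[Proposition 5.13]{Martin} are contained in the following statement.

\begin{cor}
For every $r>0$, restriction induces isomorphisms
\[ (\A_r^{\circ\circ})^{\wedge I}\simeq\B_r^{\circ\circ},\qquad(\A_r^\circ/\A_r^{\circ\circ})^{\wedge I}\simeq\B_r^\circ/\B_r^{\circ\circ}. \]
In particular, every value of the norm of $\B$ is a value of the norm of $\A$.
\end{cor}

\begin{proof}
Write $r=\rho^s$.
For all $s'>s$ close enough to $s$ we have $\lceil s'\rceil=\lfloor s\rfloor+1$.
So by \eqref{eq:global} and Theorem \ref{theo:main}, $\A_r^{\circ\circ}=F^{\lfloor s\rfloor+1}$ and $\B_r^{\circ\circ}$ is its $I$-adic completion.
The second isomorphism follows because completion is exact on finite $A$-modules.
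It shows that $\B_r^\circ\neq\B_r^{\circ\circ}$ implies $\A_r^\circ\neq\A_r^{\circ\circ}$.
\end{proof}

\end{document}
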